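\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rema}[thm]{Remark}
\newtheorem{nota}[thm]{Notation}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[A cohomological criterion for strong rationality]{A cohomological criterion for the strong rationality of vertex operator algebras}
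\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Hochschild-type cohomology of Huang and Qi was designed to detect the complete reducibility of modules for a vertex algebra. We determine the sense in which it does so. Let $V$ be a self-dual, strongly finitely generated vertex operator algebra of CFT type. We prove that $V$ is rational and $C_2$-cofinite if and only if every derivation from $V$ to a weak module is the zero mode of an element of that module, and also if and only if $V$ is projective as a weak module over itself. The necessity of the condition on derivations was conjectured by Qi. We then show that the criterion extends neither to bimodules nor to higher degrees. This disproves conjectures of Huang and of Huang and Qi.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The cohomology theory of grading-restricted vertex algebras goes back to Huang \cite{H1}, \cite{H2}. In \cite{Q1}, Qi extended its Hochschild-type part $\hat H^n_\infty(V,B)$ to meromorphic open-string vertex algebras $V$ and their bimodules $B$. The purpose of this extension was to obtain a test for the complete reducibility of modules. Over $\C$, there are three classical models for such a test:
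\begin{enumerate}
\item A finite-dimensional associative algebra is semisimple if and only if all its derivations into bimodules are inner. Its higher Hochschild cohomology then vanishes as well.
\item A finite-dimensional Lie algebra is semisimple if and only if all its derivations into finite-dimensional modules are inner.
\item A Hopf algebra is finite-dimensional and semisimple if and only if its trivial module is projective.
\end{enumerate}

Huang conjectured the analogue of (1) in all positive degrees \cite[Conjectures 3.1 and 3.2]{H3}. In degree one this needs a correction, because the zero mode of a vertex operator is a derivation. Let $\hat Z^1_\infty(V,B)$ be the space of classes of such derivations. Huang and Qi \cite{HQ} proved that if $\hat H^1_\infty(V,B)=\hat Z^1_\infty(V,B)$ for all $\Z$-graded bimodules $B$, then the left modules satisfying a composability condition are completely reducible. They conjectured the converse.

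For coefficients in a module, Qi \cite{Q2} conjectured that every derivation of a strongly rational vertex operator algebra, grading-preserving or not, is a zero mode. He verified this for grading-preserving derivations into $\N$-graded modules in the affine, Virasoro and lattice cases. Even for the Virasoro minimal models, his results leave open the $L(0)$-graded modules of lowest weight below $-3$. Derivations from $V$ to itself that annihilate the conformal vector are the subject of a conjecture of Dong and Griess \cite{DG}, and Han \cite{Ha1}, \cite{Ha2} has recently shown that they are inner.

In this paper we show that the analogues of (2) and (3) are true and that the analogue of (1) is false. Let $V$ be a self-dual, strongly finitely generated vertex operator algebra of CFT type. Our main result, Theorem \ref{main}, is the equivalence of the following conditions:
\begin{enumerate}
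\item[(a)] $V$ is rational and $C_2$-cofinite.
\item[(b)] Every derivation from $V$ to a weak module is a zero mode.
\item[(c)] $V$ is projective in the category of weak $V$-modules.
\end{enumerate}
No composability condition is involved, and $C_2$-cofiniteness is a conclusion. If $V$ is already known to be $C_2$-cofinite, then it is rational exactly when $\hat H^1_\infty(V,W)=\hat Z^1_\infty(V,W)$ for all grading-restricted $\Z$-graded modules $W$.

The implication from (a) to (b) is Qi's conjecture. We prove it first for irreducible coefficients different from $V$, using the nondegeneracy of the braiding \cite{H5}. The case of coefficients in $V$ then follows by passing to a permutation orbifold, so we obtain another proof of Han's result for strongly rational algebras. In the other direction, the new step is that (c) forces $C_2$-cofiniteness. Li \cite{L4} had derived $C_2$-cofiniteness from the complete reducibility of all weak modules. Once $C_2$-cofiniteness is known, rationality follows from the rigidity theorem in \cite{M2}, which builds on \cite{EP}. The passage from the projectivity of $V$ to rationality appears in \cite{CM} and \cite{M1}.

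The paper is organized as follows.

In Section 2, we recall derivations and their relation to the first cohomology. We then reduce Qi's conjecture to weight-preserving derivations into irreducible modules.

In Section 3, we prove the conjecture. A derivation gives contour integrals of a correlation function on a sphere with four marked points. Near one degeneration of the sphere, these integrals solve an inhomogeneous Ward identity. We carry this fact to another degeneration, where it yields the required element of the module.

In Section 4, we prove the converse and obtain the criterion.

In Section 5, we show that no simple vertex operator algebra of CFT type other than $\C$ satisfies the bimodule hypothesis of \cite{HQ}. We also show that $\hat H^n_\infty(V,V)$ is infinite-dimensional for all $n\ge2$ when such an algebra has nonzero central charge.

\section{Derivations and zero modes}

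\subsection{Vertex operator algebras and modules}

We follow the terminology of \cite{LL} and write $Y(v,x)=\sum_n v_{(n)}x^{-n-1}$ and $L(n)=\omega_{(n+1)}$.

\begin{defn}
A vertex operator algebra $V$ is of \emph{CFT type} if $V=\coprod_{n\ge0}V_{(n)}$ and $V_{(0)}=\C\one$. It is \emph{self-dual} if $V\cong V'$ as a module. It is \emph{strongly rational} if it is of CFT type, self-dual, rational and $C_2$-cofinite.
\end{defn}

Here $C_2(V)$ is the span of the elements $u_{(-2)}v$. The quotient $V/C_2(V)$ is a graded commutative algebra under the product $u_{(-1)}v$. It is finitely generated if $V$ is \emph{strongly finitely generated}, that is, obtained from $\one$ by the negative modes of finitely many elements. Every $C_2$-cofinite algebra of CFT type is strongly finitely generated. A self-dual algebra of CFT type is simple, since a proper ideal is orthogonal to $\one$ and hence to $V$.

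Let $N$ be an ordinary module and let $v\in V_{(d)}$. Writing $(\cdot)^{\mathsf T}$ for the transpose, the mode $v_{(k)}$ acts on the contragredient module $N'$ as
\begin{equation}\label{contra}
(-1)^d\sum_{i\ge0}\frac1{i!}\,\big(L(1)^iv\big)_{(2d-i-k-2)}^{\mathsf T}.
\end{equation}
A vector $e$ of a weak module is \emph{vacuum-like} if $L(-1)e=0$. In this case $v\mapsto v_{(-1)}e$ is a module map \cite{L1}. In particular $v_{(n)}e=0$ for all $n\ge0$, and $e$ has weight $0$.

\begin{thm}[\cite{ABD}, \cite{DLM}, \cite{H5}]\label{known}
Let $V$ be strongly rational.
\begin{enumerate}
\item Every weak module is a direct sum of irreducible ordinary modules. There are finitely many irreducible modules, and their weights are rational.
\item In an irreducible module $M$, the span of the elements $v_{(-1)}m$ with $\wt v\ge1$ has finite codimension.
\item The ordinary modules form a modular tensor category. The twist is $e^{2\pi iL(0)}$ and the duals are the contragredient modules.
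\end{enumerate}
\end{thm}

\subsection{Derivations and the first cohomology}

The modules in \cite{Q1} carry an operator $D_W$ that need not equal $L(-1)$. We keep this freedom.

\begin{defn}
A \emph{module with translation} is a weak $V$-module $W$ together with a linear operator $D_W$ such that $[D_W,Y_W(v,x)]=\frac{d}{dx}Y_W(v,x)$. When no operator is specified, we take $D_W=L(-1)$. We put
\[
Y_W^R(w,x)v=e^{xD_W}Y_W(v,-x)w=\sum_{n\in\Z}w_{(n)}v\,x^{-n-1}.
\]
A \emph{derivation} is a linear map $f:V\to W$ such that
\[
f(Y(u,x)v)=Y_W(u,x)f(v)+Y^R_W(f(u),x)v .
\]
\end{defn}

The operator $\Theta=D_W-L(-1)$ is an endomorphism of the weak module $W$. The space $V\oplus W$, with zero products between elements of $W$, is a vertex algebra with translation operator $L(-1)\oplus D_W$. Hence
\begin{equation}\label{transl}
(D_Ww)_{(n)}=D_Ww_{(n)}-w_{(n)}L(-1)=-n\,w_{(n-1)},
\end{equation}
and $w_{(0)}:V\to W$ is a derivation for every $w\in W$. A derivation of this form is called a \emph{zero mode}.

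\begin{rema}\label{H1}
By a \emph{$\Z$-graded module} we mean a module with translation that has a lower-bounded $\Z$-grading in which $v_{(n)}$ has degree $\wt v-n-1$ and $D_W$ has degree $1$. With the right action $Y_W^R$, it is a bimodule in the sense of \cite{Q1}.

For any bimodule $B$, the space $\hat H^1_\infty(V,B)$ is the quotient of the grading-preserving derivations by the inner ones \cite[Section 2]{HQ}. The subspace $\hat Z^1_\infty(V,B)$ consists of the classes of the maps $\Res_xY_B^R(w,x)$, where $w$ has degree $1$ and satisfies a condition comparing the two actions. For a $\Z$-graded module $W$, this condition is automatic and the inner derivations vanish. Thus $\hat H^1_\infty(V,W)=\hat Z^1_\infty(V,W)$ means that every grading-preserving derivation $V\to W$ is a zero mode.
\end{rema}

\begin{lemma}
A derivation $f:V\to W$ satisfies
\begin{equation}\label{virder}
fL(-1)=D_Wf,\qquad \Theta f=f(\omega)_{(0)},\qquad fL(0)-L(0)f=f(\omega)_{(1)}.
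\end{equation}
If $D_W=L(-1)$, then for $w\in W$,
\begin{equation}\label{w0omega}
w_{(0)}\omega=-L(-1)\Big(w-L(0)w+\sum_{n\ge2}\frac{(-1)^n}{n!}L(-1)^{n-1}L(n-1)w\Big).
\end{equation}
\end{lemma}

\begin{proof}
Taking $u=v=\one$ in the definition of a derivation gives $f(\one)=0$. Taking $v=\one$ then gives the first identity, and taking $u=\omega$ gives the other two. Formula \eqref{w0omega} is the definition of $w_{(0)}\omega$ written out.
\end{proof}

\subsection{Reduction to weight-preserving derivations}

In this subsection $V$ is strongly rational.

\begin{lemma}\label{kernel}
Let $W$ be an irreducible module and $w\in W$. Then $w_{(0)}=0$ if and only if $w\in L(-1)W+\ker L(-1)$.
\end{lemma}

\begin{proof}
The condition is sufficient by \eqref{transl} and the properties of vacuum-like vectors. Suppose that $w_{(0)}=0$. We may assume that $w$ is homogeneous. If $\wt w\neq1$, the claim follows from \eqref{w0omega}.

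Let $\wt w=1$, so that $V\oplus W$ is a vertex operator algebra. On this algebra consider
\[
\Delta(z)=1+\sum_{n\ge1}\frac{(-1)^{n-1}}{n}w_{(n)}z^{-n}=1+\Res_y\log(1+y/z)\,Y(w,y).
\]
We have $\Delta(z)\one=\one$. The commutator formula and $w_{(0)}=0$ give
\[
\Delta(z)Y(u,x)=Y(\Delta(z+x)u,x)\Delta(z).
\]
By Li's construction \cite[Section 2]{L2}, the operators $Y(\Delta(z)v,z)$ define a new weak $V$-module structure on $V\oplus W$. It is an extension of $V$ by $W$, and it splits by Theorem \ref{known}. Hence some vector $\one+w'$ with $w'\in W$ is vacuum-like for the new structure. This says that
\[
\sum_{n\ge1}\frac{(-1)^{n-1}}{n!}L(-1)^{n-1}w_{(n)}\omega+L(-1)w'=0 .
\]
Modulo $L(-1)W$, the left-hand side is $w_{(1)}\omega\equiv L(0)w=w$.
\end{proof}

\begin{lemma}\label{parts}
Let $W$ be irreducible. If a derivation $f:V\to W$ has the form $f=\sum_{k=0}^{K}(w^k)_{(k)}$ with $w^k\in W$, then it is a zero mode.
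\end{lemma}

\begin{proof}
Suppose that $K\ge1$. Taking the commutator with $L(-1)$ a total of $K$ times and using \eqref{transl} and \eqref{virder}, we get $(w^K)_{(0)}=0$. By Lemma \ref{kernel}, $w^K=L(-1)w+e$ with $e$ vacuum-like. Then $(w^K)_{(K)}=-Kw_{(K-1)}$, and we conclude by induction on $K$.
\end{proof}

\begin{prop}\label{reduction}
Suppose that for every irreducible module $W$, with $D_W=L(-1)$, each derivation $V\to W$ commuting with $L(0)$ is a zero mode. Then every derivation from $V$ to a module with translation is a zero mode.
\end{prop}

\begin{proof}
First let $W$ be irreducible, so that $\Theta$ is a scalar. If $\Theta\ne0$, the claim follows from \eqref{virder}. If $\Theta=0$, decompose $f$ into derivations $f_\kappa$ that raise weights by $\kappa$. Only finitely many are nonzero, because $V$ is finitely generated. For $\kappa\neq0$ we have $f_\kappa=-\kappa^{-1}f_\kappa(\omega)_{(1)}$ by \eqref{virder}, and Lemma \ref{parts} applies. The hypothesis covers $f_0$.

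In general, we may replace $W$ by the smallest $D_W$-stable submodule containing the images of a finite generating set of $V$. Then $W$ is a finite direct sum of modules $M\otimes H$, where $M$ is irreducible and $H$ is a cyclic $\C[\Theta]$-module. We treat each summand separately.

If the claim holds for a submodule with translation and for the corresponding quotient, then it holds for the whole module, since zero modes lift from the quotient. This settles the case $\dim H<\infty$. Let $H=\C[\Theta]$. After subtracting a zero mode, we may assume that $f$ vanishes in $W/\Theta W$. Since $\Theta$ is injective, $f=\Theta f'$ for a derivation $f'$. Thus $f=f'(\omega)_{(0)}$ by \eqref{virder}.
\end{proof}

\section{Derivations of strongly rational vertex operator algebras}

Throughout this section $V$ is strongly rational. Until Subsection \ref{vacuumcase}, we fix an irreducible module $W\not\cong V$ and a nonzero derivation $f:V\to W$ commuting with $L(0)$. In particular, the weights of $W$ are integers. We also fix $h\in\N$ such that all weights of all ordinary modules are at least $-h$.

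\subsection{A correlation function}

We write $\Y_\boxtimes$ for the canonical intertwining operator into a tensor product. The right unit isomorphism of a module $W_1$ corresponds to the intertwining operator $Y^R_{W_1}$.

\begin{lemma}\label{alpha}
There are irreducible modules $M$ and $N$, a number $\alpha\in\mathbb{Q}\setminus\Z$, and a nonzero intertwining operator $\Y$ of type $\binom{N}{W\,M}$ with $\Y(w,x)m\in x^\alpha N((x))$.
\end{lemma}

\begin{proof}
The braiding is nondegenerate and $W\not\cong V$. So there is an irreducible $M$ for which the double braiding on $W\boxtimes M$ is not the identity. The twist of $W$ is trivial. By the balancing axiom, $W\boxtimes M$ has an irreducible summand $N$ whose twist differs from that of $M$. Let $\Y$ correspond to the projection $\phi:W\boxtimes M\to N$, and let $\alpha$ be the lowest weight of $N$ minus that of $M$.
\end{proof}

Choose an evaluation $\mathrm{ev}:M\boxtimes M'\to V$ and a coevaluation $\mathrm{coev}:V\to M'\boxtimes M$ satisfying the rigidity axioms. Let $\mathcal E=\mathrm{ev}\circ\Y_\boxtimes$. Suppressing associativity and unit isomorphisms, put
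\[
\mu=\phi\circ(1_W\boxtimes\mathrm{ev}\boxtimes1_M):W\boxtimes M\boxtimes M'\boxtimes M\longrightarrow N .
\]
Rigidity gives
\begin{equation}\label{zigzag}
\mu\circ(1_{W\boxtimes M}\boxtimes\mathrm{coev})=\phi .
\end{equation}

We use the convergence and associativity of intertwining operators in the following form (\cite{H4}, \cite{HLZ}; see \cite{Mo} for a treatment of all parenthesizations). Take a module map from a tensor product of four modules to $N$, and place vectors of the four modules at $z_1,z_2,z_3,0$. Each parenthesization gives a composite of three intertwining operators. Its matrix coefficients converge absolutely, as multiple series, in the region attached to that parenthesization. All these series are expansions of one analytic function on $z_1>z_2>z_3>0$. This function can be continued analytically along every path on which the four points stay distinct.

\begin{nota}
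Let $T=N'\otimes M\otimes M'\otimes M$. We attach its four factors to the points $\infty,1,q,0$, where $0<q<1$. For $w\in W$ and $m=n'\otimes m_3\otimes m_2\otimes m_1\in T$, let $\chi(w,m)$ be the function of $(z,q)$ associated with $\mu$ at $(z_1,z_2,z_3)=(z,1,q)$.
\end{nota}

Two of its expansions are
\begin{align}
&\big\langle n',\Y\big(Y^R_W(w,z-q)\,\mathcal E(m_3,1-q)m_2,\,q\big)m_1\big\rangle, && 1-q<|z-q|<q,\label{e1}\\
&\big\langle n',\Y_1\big(\Y_\boxtimes(w,z-1)m_3,1\big)\Y_\boxtimes(m_2,q)m_1\big\rangle, && 0<|z-1|<1-q,\label{e2}
\end{align}
where $\Y_1=\mu\circ\Y_\boxtimes$. Only integral powers of $z-q$ occur in \eqref{e1}. Hence $\chi(w,m)$, continued from real $z>1$, is single-valued in $z$ on $\{\operatorname{Re}z>0\}\setminus[q,1]$. This holds at first for $q>1/2$, and then for all $q\in(0,1)$ by analyticity.

We reach either side of the slit $[q,1]$ by letting $\arg(z-1)$ tend to $\pm\pi$ in \eqref{e2}. Skew-symmetry of intertwining operators and associativity then give, on each side, expansions
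\begin{align}
&\big\langle n',\Y_2(m_3,1)\Y_\boxtimes(w,z)\Y_\boxtimes(m_2,q)m_1\big\rangle, && q<|z|<1,\label{e3}\\
&\big\langle n',\Y_3(m_3,1)\Y_\boxtimes\big(\Y_\boxtimes(w,z-q)m_2,q\big)m_1\big\rangle, && 0<|z-q|<\min(q,1-q).\label{e4}
\end{align}
The intertwining operators $\Y_2$ and $\Y_3$ depend on the side, but not on $q$ or on the vectors.

\begin{nota}
Let $\gamma_q$ be a counterclockwise loop around $[q,1]$ in the half plane $\operatorname{Re}z>0$. For $q\le1/4$ we take it to consist of the circles $|z-1|=1/2$ and $|z-q|=q/2$, together with the two sides of the segment $[3q/2,1/2]$.

Let $\K$ be the field generated over $\C$ by the functions $q^r$ with $r\in\mathbb{Q}$. We extend $\chi$ to be $\K$-linear in $m\in\K\otimes T$. For $m\in T$ we put
\[
\hat m=(1\otimes1\otimes q^{L(0)}\otimes q^{L(0)})\,m\in\K\otimes T .
\]
\end{nota}

\begin{lemma}\label{estimate}
Let $w\in W$ have weight $d$ and let $m\in T$. For $0<q\le1/4$ and $z\in\gamma_q$,
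\[
|\chi(w,\hat m)|\le\mathrm{const}\cdot q^{-h}|z|^{-d},
\]
with a constant depending only on $w$ and $m$.
\end{lemma}

\begin{proof}
We may assume that the four factors of $m$ are homogeneous. By counting weights, the expansions \eqref{e2}, \eqref{e3} and \eqref{e4} of $\chi(w,\hat m)$ have the forms
\begin{equation}\label{forms}
\sum_{a,r}c_{ar}\,q^a(z-1)^r,\qquad z^{-d}\sum_{a,b}c'_{ab}\Big(\frac qz\Big)^az^b,\qquad q^{-d}\sum_{b,r}c''_{br}\,q^b\Big(\frac{z-q}q\Big)^r .
\end{equation}
Here $a$ runs over the weights of $M'\boxtimes M$ and $b$ over those of $W\boxtimes M'\boxtimes M$. Thus $a,b\ge-h$.

On the two circles we use the first and third series, and compare them with their absolutely convergent values at $q=1/4$. On the segment we have $q/z\le2/3$ and $z\le1/2$, and we compare the second series with its absolutely convergent value at $q/z=2/3$, $z=1/2$. This bounds it by a constant times $z^{-d}(q/z)^{-h}z^{-h}=q^{-h}z^{-d}$.
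\end{proof}

\subsection{An inhomogeneous Ward identity}

\begin{defn}
Let $v\in V$ and $g\in\K[z,z^{-1},(z-q)^{-1},(z-1)^{-1}]$. For $p\in\{1,q,0\}$, let
\[
v[g]_p=\Res_x\,g(p+x)\,Y(v,x)
\]
act on the factor of $\K\otimes T$ attached to $p$. If $\sum_jg_jz^j$ is the expansion of $g$ at $\infty$, let $v[g]_\infty=-\sum_jg_jv_{(j)}^{\mathsf T}$ act on $N'$. Let $v[g]$ be the sum of these four operators. For $m\in\K\otimes T$, put
\[
I(v,g,m)=\frac1{2\pi i}\oint_{\gamma_q}g(z)\,\chi(f(v),m)\,dz .
\]
\end{defn}

The function $I(v,g,m)$ of $q$ is meromorphic in a neighborhood of $(0,1)$, since the contour may be kept fixed locally in $q$. Let $\mathcal F$ be the $\K$-vector space of germs, as $q\to0^+$, of functions that are $O(q^{-k})$ for some $k$. By Lemma \ref{estimate}, the germ of $I(v,g,m)$ lies in $\mathcal F$.

\begin{prop}\label{ward}
There is a $\K$-linear map $\Psi:\K\otimes T\to\mathcal F$ such that
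\[
\Psi(v[g]m)=I(v,g,m)\quad\text{for all }v,\ g\text{ and }m .
\]
\end{prop}

\begin{proof}
By linear algebra, it suffices to show that a relation $\sum_iv^i[g^i]m^i=0$ implies $\sum_iI(v^i,g^i,m^i)=0$. By analyticity, we may check this near $q=1$.

Put $s=1-q$. For $m=n'\otimes m_3\otimes m_2\otimes m_1$, put $u(s)=\mathcal E(m_3,s)m_2$ and
\[
\psi(m)=\big\langle n',\Y(f(u(s)),q)m_1\big\rangle .
\]
The powers of $s$ in this series are bounded below, and each has a finite sum of powers of $q$ as its coefficient. After expanding $q^r=(1-s)^r$, we obtain a $\K$-linear map $\psi$ from $\K\otimes T$ to the field of formal Puiseux series in $s$. We do not need $\psi(m)$ to converge.

Let $g=z^a(z-q)^b(z-1)^c$ with $a,b,c\in\Z$. Let $\tilde g(x)=(q+x)^ax^b(x-s)^c$, where each binomial is expanded in nonnegative powers of its second summand. The Jacobi identities for $\mathcal E$ and for $\Y$ give, respectively,
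\begin{align*}
\psi\big((v[g]_1+v[g]_q)m\big)&=\Res_x\,\tilde g(x)\big\langle n',\Y\big(f(Y(v,x)u(s)),q\big)m_1\big\rangle,\\
\psi\big((v[g]_0+v[g]_\infty)m\big)&=-\Res_x\,\tilde g(x)\big\langle n',\Y\big(Y_W(v,x)f(u(s)),q\big)m_1\big\rangle .
\end{align*}
For the first equation, we apply the Jacobi identity to each term of $(q+x)^a$. For the second, we apply it to each term of the expansion of $(z-1)^c=(z-q-s)^c$ in $s$. In both cases only finitely many terms contribute to a given power of $s$.

Since $f$ is a derivation, the sum of the two equations is
\[
\psi(v[g]m)=\Res_x\,\tilde g(x)\big\langle n',\Y\big(Y^R_W(f(v),x)u(s),q\big)m_1\big\rangle .
\]
For $q>1/2$ we may take $\gamma_q$ to be the circle $|z-q|=1/2$. Then \eqref{e1} shows that the right-hand side is the convergent Puiseux expansion of $I(v,g,m)$ at $q=1$. By $\K$-linearity this holds for every $g$. Applying $\psi$ to the given relation completes the proof.
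\end{proof}

We fix such a map $\Psi$. Let $\mathcal O\subset\K$ be the ring of elements that are bounded as $q\to0^+$, and let $T_0$ be the $\mathcal O$-span of $\{\hat m:m\in T\}$. The next lemma is an inhomogeneous version of the reduction argument in \cite{H4}.

\begin{lemma}\label{uniform}
There is an integer $C\ge h+1$ such that $\Psi(\xi)=O(q^{-C})$ for every $\xi\in T_0$.
\end{lemma}

\begin{proof}
Let $v\in V_{(d)}$ with $d\ge1$. Let $g$ be $q^d/z$, or $q^d/(z-q)$, or an element of $z^{d-1}\C[z,(z-1)^{-1}]$.

For $p\in\{0,q\}$, the coefficient of $x^j$ in $g(p+x)$ is $O(q^{d-1-j})$, while $v_{(j)}$ raises weights by $d-1-j$. The Laurent coefficients of $g$ at $1$ and at $\infty$ lie in $\mathcal O$. Hence each of the four summands of $v[g]$ preserves $T_0$. Moreover $|g(z)|\le\mathrm{const}\cdot|z|^{d-1}$ and $|z|\ge q/2$ on $\gamma_q$. Lemma \ref{estimate} therefore gives
\begin{equation}\label{inhom}
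I(v,g,\hat m)=O(q^{-h-1}).
\end{equation}

Now let $m\in T$ have homogeneous factors, and let $|m|$ be the sum of their four weights. We apply Theorem \ref{known}(2) to the four modules, using \eqref{contra} for $N'$. If $|m|$ is large enough, $m$ is a linear combination of tensors obtained from some $m'$ with homogeneous factors in one of two ways:
\begin{enumerate}
\item by applying $v_{(-1)}$ at one of the points $0,q,1$;
\item by applying $v^{\mathsf T}_{(j)}$ at $\infty$, with $j\ge2d-1$.
\end{enumerate}
Here $v\in V_{(d)}$ and $d\ge1$. Assume that $m$ is such a tensor, so that $|m|\ge|m'|+d$. According as the point is $0$, $q$, $1$ or $\infty$, take
\[
g=\frac{q^d}z,\qquad g=\frac{q^d}{z-q},\qquad g=\frac{z^{d-1}}{z-1},\qquad g=-z^j .
\]
One term of $v[g]\hat m'$ is then $\hat m$. Every other term involves either a mode $v_{(i)}$ with $i\ge0$ at a finite point, or $v_{(i)}^{\mathsf T}$ with $i\le d-2$ at $\infty$. So it raises the total weight by less than $d$. Thus $\hat m-v[g]\hat m'$ is an $\mathcal O$-linear combination of elements $\hat m''$ with $|m''|<|m|$.

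The tensors of bounded total weight span a finite-dimensional space. Choose $C\ge h+1$ so that the estimate holds for those to which the reduction does not apply. The lemma follows from Proposition \ref{ward} and \eqref{inhom} by induction on $|m|$.
\end{proof}

\subsection{The limit $q\to0$}

For $G\in\C[t,t^{-1}]$, write $v(G)=\Res_tG(t)Y(v,t)$. Let $\overline N=(N')^*$ be the algebraic completion of $N$.

\begin{prop}\label{limit}
There is a linear map $F:M\to\overline N$ such that
\begin{equation}\label{Feq}
\big\langle n',\big(Fv(G)-v(G)F\big)m\big\rangle=\frac1{2\pi i}\int G(t)\,\langle n',\Y(f(v),t)m\rangle\,dt
\end{equation}
for all $n'\in N'$, $m\in M$, $v\in V_{(d)}$ and $G\in(t+1)^{d+C}\C[t,t^{-1}]$. The integral is taken along the unit circle, with $\arg t$ running from $-\pi$ to $\pi$.
\end{prop}

\begin{proof}
Consider the map that sends $m_2\otimes m_1\in M'\otimes M$ to the part of $\Y_\boxtimes(m_2,1)m_1$ of weight at most $0$. It is onto the finite-dimensional sum of these weight spaces of $M'\boxtimes M$. Indeed, by the $L(-1)$-derivative property, a functional that vanishes on its image vanishes on $\Y_\boxtimes(m_2,x)m_1$ identically in $x$, and the coefficients of these series span $M'\boxtimes M$.

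Choose $\eta\in M'\otimes M$ that is sent to $\mathrm{coev}(\one)$, and let $\hat\eta=(q^{L(0)}\otimes q^{L(0)})\eta$. Applying $\Y_\boxtimes(\cdot,q)$ to $\hat\eta$ gives $\mathrm{coev}(\one)$ plus terms of weights $a>0$, each multiplied by $q^a$.

Let $y=n'\otimes m\in N'\otimes M$ and $g(z)=G(z-1)\in z^{d+C}\C[z,(z-1)^{-1}]$. We compute the limit of $I(v,g,y\otimes\hat\eta)$. The integral over the small circle tends to $0$ by Lemma \ref{estimate}, because $C>h$. Only exponents $a\ge0$ now occur in \eqref{forms}. Hence
\[
|\chi(f(v),y\otimes\hat\eta)|\le\mathrm{const}\cdot|z|^{-d-h}
\]
on the rest of $\gamma_q$, and the integrand is bounded there uniformly in $q$. For fixed $z$ with $0<|z-1|<1$ and $|\arg(z-1)|\le\pi$, the expansion \eqref{e2} and the identity \eqref{zigzag} give
\begin{align*}
\lim_{q\to0}\chi(f(v),y\otimes\hat\eta)
&=\big\langle n',\Y_1\big(\Y_\boxtimes(f(v),z-1)m,1\big)\mathrm{coev}(\one)\big\rangle\\
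&=\big\langle n',e^{L(-1)}\Y(f(v),z-1)m\big\rangle .
\end{align*}
This is a finite sum of powers of $t=z-1$. By dominated convergence and a deformation of the limiting contour,
\begin{equation}\label{Ilimit}
\lim_{q\to0}I(v,g,y\otimes\hat\eta)=\frac1{2\pi i}\int G(t)\big\langle e^{L(1)}n',\Y(f(v),t)m\big\rangle\,dt .
\end{equation}

For $p\in\{0,q\}$, the coefficient of $x^j$ in $g(p+x)$ is $O(q^{d+C-j})$. So $v[g]_0+v[g]_q$ maps $T_0$ into $q^{C+1}T_0$. By Proposition \ref{ward} and Lemma \ref{uniform},
\begin{equation}\label{outer}
\Psi\big((v[g]_1+v[g]_\infty)y\otimes\hat\eta\big)=I(v,g,y\otimes\hat\eta)+O(q).
\end{equation}
The operator $v[g]_1+v[g]_\infty$ on $N'\otimes M$ does not depend on $q$.

The rule $y\mapsto\lim_{q\to0}\Psi(y\otimes\hat\eta)$ is a linear functional on the subspace of $N'\otimes M$ where the limit exists. Extend it to a functional $\ell$ on all of $N'\otimes M$. As $e^{L(1)}$ is invertible on $N'$, we can define $F$ by
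\[
\langle e^{L(1)}n',Fm\rangle=\ell(n'\otimes m).
\]
We have $v[g]_1=v(G)$. The formula $Y(v,z)e^{L(-1)}=e^{L(-1)}Y(v,z-1)$ gives $e^{L(1)}v[g]_\infty=-v(G)^{\mathsf T}e^{L(1)}$. So \eqref{Ilimit} and \eqref{outer} yield \eqref{Feq}, with $e^{L(1)}n'$ in place of $n'$.
\end{proof}

\subsection{Construction of the zero mode}

If $f=w_{(0)}$, then the integral of $\frac{1}{2\pi i}\Y(w,t)$ along the path in \eqref{Feq} satisfies an identity of the same kind as $F$. This suggests differentiating $F$ with respect to the endpoint of the path.

\begin{nota}
Let $\mathcal H$ be the space of series $A(\zeta)\in\zeta^\alpha\Hom(M,N((\zeta)))$ such that, for each $v\in V$, some power of $t-\zeta$ annihilates $[Y(v,t),A(\zeta)]$. By Li's theory of local fields (\cite{L3}, or \cite[Chapter 5]{LL} applied to the fields $\zeta^{-\alpha}A(\zeta)$ on $M\oplus N$), it is a weak $V$-module under
\[
(v_{(n)}A)(\zeta)=\Res_t\big((t-\zeta)^nY_N(v,t)A(\zeta)-(-\zeta+t)^nA(\zeta)Y_M(v,t)\big).
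\]
It is a module with translation for $D_{\mathcal H}=\partial_\zeta$. The map $\iota:W\to\mathcal H$ given by $\iota(w)=\Y(w,\zeta)$ is a module map by the Jacobi identity. It is injective because $W$ is irreducible and $\Y\ne0$.
\end{nota}

\begin{lemma}\label{current}
There is $J\in\mathcal H$ such that $\iota\circ f=J_{(0)}$.
\end{lemma}

\begin{proof}
On series with exponents in $\alpha+\Z$, let $\partial^{-1}_\zeta$ be termwise antidifferentiation. For $r\in\alpha+\Z$,
\[
\frac1{2\pi i}\int t^{r-1}dt=\frac{1-e^{-2\pi i\alpha}}{2\pi i}\cdot\frac{e^{\pi ir}}r .
\]
The first factor is nonzero, since $\alpha\notin\Z$. After dividing $F$ by it, the right-hand side of \eqref{Feq} becomes the value at $\zeta=e^{\pi i}$ of $\partial_\zeta^{-1}\big(G(\zeta)\langle n',\Y(f(v),\zeta)m\rangle\big)$.

Define $F(\zeta)\in\zeta^\alpha\Hom(M,N((\zeta)))$ on homogeneous vectors by
\[
\langle n',F(\zeta)m\rangle=\langle n',Fm\rangle\,(e^{-\pi i}\zeta)^{\wt n'-\wt m},
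\]
and put $J=\partial_\zeta F(\zeta)$. Fix $v\in V_{(d)}$. With $\delta=\sum_{k\in\Z}\zeta^kt^{-k-1}$, let
\[
R(t,\zeta)=[F(\zeta),Y(v,t)]-\partial_\zeta^{-1}\big(\delta\,\Y(f(v),\zeta)\big).
\]
Since $f$ preserves weights, the expression $\Res_t\,t^k(t-\zeta)^{d+C}\langle n',R(t,\zeta)m\rangle$ is a monomial in $\zeta$ for homogeneous $n'$ and $m$. It vanishes at $\zeta=e^{\pi i}$, by \eqref{Feq} with $G=t^k(t+1)^{d+C}$. As $k\in\Z$ is arbitrary, $(t-\zeta)^{d+C}R=0$. Hence $R$ is a finite sum
\[
R=\sum_{j\ge0}a_j(\zeta)\,\frac{\partial_\zeta^j\delta}{j!}.
\]
Differentiating in $\zeta$, we find
\[
[Y(v,t),J(\zeta)]=-\Y(f(v),\zeta)\,\delta-\sum_{j\ge0}\big(\partial_\zeta a_j+ja_{j-1}\big)\frac{\partial_\zeta^j\delta}{j!}.
\]
Thus $J\in\mathcal H$, and $v_{(j)}J$ is the coefficient of $\partial_\zeta^j\delta/j!$ on the right-hand side. Therefore
\[
J_{(0)}v=\sum_{j\ge0}\frac{(-1)^{j+1}}{j!}\partial_\zeta^j(v_{(j)}J)
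=\iota(f(v))+\sum_{j\ge0}\frac{(-1)^j}{j!}\partial_\zeta^j\big(\partial_\zeta a_j+ja_{j-1}\big).
\]
The last sum telescopes to $0$.
\end{proof}

\begin{prop}\label{nonvacuum}
If $W\not\cong V$ is irreducible, then every derivation $f:V\to W$ commuting with $L(0)$ is a zero mode.
\end{prop}

\begin{proof}
The weak module $\mathcal H$ is completely reducible, so there is a module map $\rho:\mathcal H\to W$ with $\rho\iota=1_W$. This map need not intertwine $D_{\mathcal H}$ with $L(-1)$. Write $D_{\mathcal H}=L(-1)+\Theta$. By Lemma \ref{current},
\[
f(v)=\rho\Big(\Res_xe^{xL(-1)}Y_{\mathcal H}(v,-x)e^{x\Theta}J\Big)=\sum_{k\ge0}(w^k)_{(k)}v,\qquad w^k=\frac{\rho(\Theta^kJ)}{k!}.
\]
The sum is finite for each $v$. Since $f$ preserves weights, we may replace $w^k$ by its component of weight $k+1$. The maps $\rho$ and $\Theta$ commute with $L(0)$, and $J$ has finitely many weight components. So this component is zero for large $k$, and Lemma \ref{parts} applies.
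\end{proof}

\subsection{The vacuum module and the general case}\label{vacuumcase}

\begin{prop}\label{vacuum}
Every derivation $f:V\to V$ commuting with $L(0)$ is a zero mode.
\end{prop}

\begin{proof}
Let $U^\pm\subset V\otimes V$ be the eigenspaces of the flip. The fixed-point subalgebra of a strongly rational vertex operator algebra under a finite cyclic group is strongly rational (\cite{Mi2}, \cite{CM}; see also \cite{M1}). So $U^+$ is strongly rational. All weights of the $U^+$-module $U^-$ are positive. Hence $U^-$ is a finite direct sum of irreducible modules not isomorphic to $U^+$.

The derivation $f\otimes1-1\otimes f$ of $V\otimes V$ restricts to a derivation $U^+\to U^-$. By Proposition \ref{nonvacuum} for $U^+$, this restriction is the zero mode of an element of $U^-$, which we may take to have weight $1$. Such an element has the form $a\otimes\one-\one\otimes a$ with $a\in V_{(1)}$. Evaluating on $v\otimes\one+\one\otimes v$, we obtain
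\[
(f(v)-a_{(0)}v)\otimes\one=\one\otimes(f(v)-a_{(0)}v).
\]
For $v$ of positive weight this forces $f(v)=a_{(0)}v$. Both maps vanish on $\one$.
\end{proof}

Propositions \ref{reduction}, \ref{nonvacuum} and \ref{vacuum} together prove the following theorem.

\begin{thm}\label{whitehead}
Let $V$ be strongly rational. Every derivation from $V$ to a module with translation is a zero mode. In particular, $\hat H^1_\infty(V,W)=\hat Z^1_\infty(V,W)$ for every $\Z$-graded module $W$.
\end{thm}

Combining it with Lemma \ref{kernel}, we can describe all derivations.

\begin{cor}
Let $V$ be strongly rational and let $W$ be a weak module, with $D_W=L(-1)$. The map $w\mapsto w_{(0)}$ identifies $W/(L(-1)W+\ker L(-1))$ with the space of derivations from $V$ to $W$.
\end{cor}

\section{The criterion for strong rationality}

\subsection{Projectivity of the vacuum module}

\begin{lemma}\label{split}
Let $V$ be a vertex operator algebra and $\pi:P\to V$ a surjection of weak modules. Let $\pi(p)=\one$. Then $p_{(0)}$ is a derivation from $V$ to $\ker\pi$. If it is the zero mode of an element of $\ker\pi$, then $\pi$ splits.
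\end{lemma}

\begin{proof}
The first statement holds because $\pi(p_{(0)}v)=\one_{(0)}v=0$. Under the hypothesis, we may subtract an element of $\ker\pi$ from $p$ so that $p_{(0)}=0$. By \eqref{w0omega}, the vector
\[
e=p-L(0)p+\sum_{n\ge2}\frac{(-1)^n}{n!}L(-1)^{n-1}L(n-1)p
\]
is vacuum-like. Since $\pi(e)=\one$, the map $v\mapsto v_{(-1)}e$ splits $\pi$.
\end{proof}

\subsection{Projectivity implies $C_2$-cofiniteness}

\begin{lemma}\label{filtration}
Let $V$ be of CFT type. Let $\lambda:V/C_2(V)\to\C$ be a unital algebra homomorphism, regarded as a functional on $V$, and let $\lambda_0$ be its component of weight $0$. Suppose that $\lambda\circ A=\lambda_0$, where $A$ is a finite linear combination of products of modes. Then $\lambda=\lambda_0$.
\end{lemma}

\begin{proof}
For $k\in\Z$, let $G^k$ be the span of the elements
\[
u^1_{(-n_1)}\cdots u^r_{(-n_r)}u,\qquad r\ge0,\quad u\in V,\quad u^i\in\ker\lambda,\quad n_i\ge1,\quad n_1+\cdots+n_r\ge k .
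\]
Then $G^k=V$ for $k\le0$, and $\lambda(G^1)=0$. We claim that
\begin{equation}\label{shift}
v_{(n)}G^k\subset G^{k-n-1}\qquad(v\in V,\ n\in\Z).
\end{equation}
We prove this on the spanning elements by induction on $r$, for all $v$ and $n$ at once.

For $r=0$ we need $v_{(n)}u\in G^{-n-1}$. This is trivial for $n\ge-1$. For $n\le-2$ it holds because $v_{(n)}=(v-\lambda(v)\one)_{(n)}$. For $r\ge1$, write the spanning element as $u^1_{(-n_1)}u'$ with $u'\in G^{k-n_1}$. Then
\[
v_{(n)}u^1_{(-n_1)}u'=u^1_{(-n_1)}v_{(n)}u'+\sum_{j\ge0}\binom nj(v_{(j)}u^1)_{(n-n_1-j)}u' .
\]
By induction, the first term lies in $G^{k-n-1}$ and the $j$-th summand lies in $G^{k-n-1+j}$. This proves \eqref{shift}.

It follows that $AG^k\subset G^1$ for large $k$, and so $\lambda_0(G^k)=0$ for large $k$. If $\lambda\ne\lambda_0$, choose a homogeneous $a$ of positive weight with $\lambda(a)=1$. Then $(a_{(-1)}-1)^k\one$ lies in $G^k$, but $\lambda_0$ takes the value $(-1)^k$ on it. This is a contradiction.
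\end{proof}

As in \cite{L4}, we now build a weak module from functionals that vanish on $C_2(V)$.

\begin{thm}\label{C2}
Let $V$ be self-dual, strongly finitely generated and of CFT type. If $V$ is projective in the category of weak modules, then $V$ is $C_2$-cofinite.
\end{thm}

\begin{proof}
Let $\lambda:V/C_2(V)\to\C$ be a unital algebra homomorphism, and let $\lambda_n\in V'$ be its component of weight $n$. Each $\lambda_n$ vanishes on $C_2(V)$. By \eqref{contra},
\[
v_{(k)}\lambda_n=0\qquad\text{for all }n\text{ and all }k\ge2\wt v .
\]
In $\prod_{n\ge0}V'$, consider the vectors that are annihilated, for each $v$, by all $v_{(k)}$ with $k$ sufficiently large. They are stable under all modes by the commutator formula, and the Jacobi identity holds on them componentwise. So they form a weak module, and this module contains $p=(\lambda_n)_{n\ge0}$. Let $P$ be the submodule generated by $p$.

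There is an isomorphism $V'\cong V$ taking $\lambda_0$ to $\one$. Hence the projection of $P$ to the factor with index $0$ is surjective. It splits by hypothesis. The image of $\lambda_0$ under a splitting is a vacuum-like vector $\Lambda p$, where $\Lambda$ is a finite linear combination of products of modes. Thus $\Lambda\lambda_0=\lambda_0$, and every $\Lambda\lambda_n$ has weight $0$. After replacing $\Lambda$ by its component of weight $0$, we have
\[
\Lambda\lambda_0=\lambda_0,\qquad\Lambda\lambda_n=0\quad(n>0).
\]
By \eqref{contra}, $\Lambda$ acts on $V'$ as the transpose of a weight-preserving finite linear combination $A$ of products of modes on $V$. The equations above say that $\lambda\circ A=\lambda_0$. By Lemma \ref{filtration}, $\lambda=\lambda_0$.

So the finitely generated algebra $V/C_2(V)$ has only one maximal ideal. It is finite-dimensional by the Nullstellensatz.
\end{proof}

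\subsection{The main theorem}

Let $V$ be self-dual, $C_2$-cofinite and of CFT type. Write $\Rep V$ for the category of grading-restricted generalized modules. We use two known results. First, every finitely generated weak module belongs to $\Rep V$ (\cite{ABD}, \cite{Mi1}). Second, $\Rep V$ is a rigid tensor category whose objects have finite length \cite{M2}.

\begin{lemma}\label{semisimple}
In this situation, if $V$ is projective in $\Rep V$, then $V$ is strongly rational.
\end{lemma}

\begin{proof}
For $X\in\Rep V$, rigidity gives $\Hom(X,-)\cong\Hom(V,-\boxtimes X')$, and the functor $-\boxtimes X'$ is exact. So every object is projective and $\Rep V$ is semisimple. Every weak module is the sum of its finitely generated submodules, and hence is a sum of irreducible ordinary modules.
\end{proof}

\begin{thm}\label{main}
Let $V$ be a self-dual, strongly finitely generated vertex operator algebra of CFT type. The following conditions are equivalent:
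\begin{enumerate}
\item[(a)] $V$ is rational and $C_2$-cofinite.
\item[(b)] Every derivation from $V$ to a weak module is a zero mode.
\item[(c)] $V$ is projective in the category of weak modules.
\end{enumerate}
If $V$ is $C_2$-cofinite, they are also equivalent to:
\begin{enumerate}
\item[(d)] $\hat H^1_\infty(V,W)=\hat Z^1_\infty(V,W)$ for every grading-restricted $\Z$-graded module $W$.
\end{enumerate}
\end{thm}

\begin{proof}
By Theorem \ref{whitehead}, (a) implies (b) and (d). By Lemma \ref{split}, (b) implies (c). By Theorem \ref{C2} and Lemma \ref{semisimple}, (c) implies (a).

Assume that $V$ is $C_2$-cofinite and satisfies (d). Let $\pi:P\to V$ be a surjection in $\Rep V$. After discarding a direct summand, we may assume that the weights of $P$ are integers. Choose $p$ of generalized weight $0$ with $\pi(p)=\one$. Grade $\ker\pi$ by assigning degree $n+1$ to the vectors of generalized weight $n$. Then $p_{(0)}:V\to\ker\pi$ preserves the grading, so it is a zero mode by Remark \ref{H1}. By Lemma \ref{split}, $\pi$ splits. Lemma \ref{semisimple} now gives (a).
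\end{proof}

\begin{rema}
Strong finite generation is a consequence of (a). In the converse direction it is used only in the last step of the proof of Theorem \ref{C2}. We do not know whether it already follows from (c).
\end{rema}

\section{Bimodules and higher cohomology}

In this section $V$ is a simple vertex operator algebra of CFT type. As in \cite{Q1}, $E_V^{(n)}(v_1\otimes\cdots\otimes v_n)$ denotes the $\overline V$-valued rational function to which $Y(v_1,z_1)\cdots Y(v_n,z_n)\one$ converges. By a theorem of Li \cite{L5}, $V$ is nondegenerate in the sense of \cite{EK}. In particular, the $\C[z_1,\dots,z_n]$-linear extension of $E_V^{(n)}$ to $V^{\otimes n}[z_1,\dots,z_n]$ is injective. For $n=2$ this implies that $Y(u,x)v\ne0$ whenever $u$ and $v$ are nonzero.

\subsection{The first cohomology with coefficients in bimodules}

\begin{thm}\label{bimodule}
If $V\neq\C\one$, there is a grading-restricted $\Z$-graded bimodule $B$, satisfying the pole-order condition of \cite{Q1}, such that $\hat H^1_\infty(V,B)\ne\hat Z^1_\infty(V,B)$.
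\end{thm}

\begin{proof}
Let $\theta:V\to V$ be a nonzero derivation that raises weights by some $k\in\Z$. For example, take $\theta=L(-1)$. Grade the vertex algebra $V[t]/(t^3)$ by giving $t$ the weight $-k$. Then $\sigma=e^{t\theta}$ is a grading-preserving automorphism. The ideal $B=tV\oplus t^2V$ is a $V$-bimodule under
\[
Y^L_B(v,x)b=Y(v,x)b,\qquad Y^R_B(b,x)v=Y(b,x)\sigma(v).
\]
The axioms and the pole-order condition are inherited from the ambient vertex algebra. The map
\[
f=\sigma-1=t\theta+\tfrac12t^2\theta^2:V\longrightarrow B
\]
is a grading-preserving derivation into this bimodule.

Every vacuum-like vector of $B$ has the form $(c_1t+c_2t^2)\one$, and the corresponding inner derivation is $-c_1t^2\theta$. Suppose that $f$ is the sum of such a map and $\Res_xY_B^R(w,x)$, for some $w=tw^1+t^2w^2$. Comparing the coefficients of $t$ and $t^2$ gives
\[
\theta=w^1_{(0)},\qquad\tfrac12\theta^2=-c_1\theta+w^1_{(0)}\theta+w^2_{(0)} .
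\]
Hence $\theta^2=2c_1\theta-2w^2_{(0)}$ is a derivation of $V$. By the Leibniz rule, $Y(\theta u,x)\theta v=0$ for all $u,v\in V$. This contradicts $\theta\ne0$.
\end{proof}

\begin{rema}
Taking $V$ strongly rational, we see that the converse conjectured in \cite{HQ} is false. If some $a\in V_{(1)}$ has $a_{(0)}\ne0$, as for the affine and lattice algebras, we may take $\theta=a_{(0)}$. The bimodule $B$ is then $\N$-graded with lowest weight $0$.
\end{rema}

\subsection{The higher cohomology groups}

The cocycles below are built from pseudoderivations, in the manner of the classical $r$-matrices of \cite{EK}.

\begin{thm}\label{higher}
If the central charge $c$ of $V$ is nonzero, then $\hat H^n_\infty(V,V)$ is infinite-dimensional for every $n\ge2$.
\end{thm}

We need the following lemma.

\begin{lemma}\label{many}
If $c\neq0$, there are infinitely many $d$ for which some $a\in V_{(d)}$ has $a_{(0)}\ne0$.
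\end{lemma}

\begin{proof}
By \eqref{w0omega}, if $d\ge2$ and $a\in V_{(d)}\setminus L(-1)V_{(d-1)}$, then $a_{(0)}\ne0$. So it suffices to show that $\dim V_{(d)}$ is unbounded.

Fix $k$ and let $d>2k$. Map $\bigoplus_{j\le k}V_{(j)}$ to $V_{(d)}$ by $(u_j)\mapsto\sum_jL(j-d)u_j$, and map back by $u\mapsto(L(d-i)u)_{i\le k}$. By the Virasoro relations, the composite is $\frac c{12}d^3\cdot\mathrm{id}+O(d^2)$. It is invertible for large $d$, and then $\dim V_{(d)}\ge\sum_{j\le k}\dim V_{(j)}$. Since $L(-j)\one\ne0$ for all $j\ge2$, the right-hand side is unbounded in $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{higher}]
Choose homogeneous elements $a^1,\dots,a^n$ of distinct positive weights with $a^i_{(0)}\ne0$. Let $k=\sum_i(\wt a^i-1)$. With $z=(z_1,\dots,z_n)$, define
\[
S(z)=\Res_{x_1}\cdots\Res_{x_n}(z_1+x_1-z_2-x_2)^k\,Y(a^1,x_1)\otimes\cdots\otimes Y(a^n,x_n).
\]
This is a polynomial in $z_1-z_2$ with coefficients in $\operatorname{End}(V^{\otimes n})$. For $\mathbf v\in V^{\otimes n}$, put
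\[
\Phi(\mathbf v)(z)=E_V^{(n)}\big(S(z)\mathbf v\big)(z).
\]

We first check that $\Phi\in\hat C^n_\infty(V,V)$, in the notation of \cite[Section 4]{Q1}. For $l\in\N$, let $X_i^l(z)=\Res_x(z+x)^lY(a^i,x)$. Then $S(z)$ is a linear combination of the operators $X_1^{l_1}(z_1)\otimes\cdots\otimes X_n^{l_n}(z_n)$. The commutator formula gives the Leibniz rule
\begin{equation}\label{leibniz}
[X_i^l(\zeta),Y(u,z-\zeta)]=Y(X_i^l(z)u,z-\zeta),\qquad X_i^l(\zeta)\one=0 .
\end{equation}
Setting $\zeta=0$ in \eqref{leibniz} gives the $D$-derivative property in each variable. The remaining $D$-derivative property holds because $S(z)$ is translation invariant. The $\mathbf d$-conjugation property holds by the choice of $k$.

By \eqref{leibniz}, each series in the composability condition for $\Phi$ is a finite sum of the corresponding series for $E_V^{(n)}$. The coefficients are polynomials in the variables $z$, and in the $i$-th group one vector $u$ is replaced by one of the finitely many nonzero vectors $a^i_{(j)}u$ with $j\ge0$. The map $E_V^{(n)}$ is composable with any number of vertex operators \cite[Section 4.2]{Q1}. Hence so is $\Phi$, with pole orders depending only on pairs of vectors.

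Next we check that $\Phi$ is a cocycle. For $1\le j\le n+1$, let $\Phi_j$ be the rational function obtained by applying $Y(v_j,z_j)$ to the value of $\Phi$ on the other $n$ vectors and variables. By \eqref{leibniz} and commutativity, $\Phi\circ_iE_V^{(2)}=\Phi_i+\Phi_{i+1}$. Therefore
\[
\hat\delta\Phi=\Phi_1+\sum_{i=1}^n(-1)^i(\Phi_i+\Phi_{i+1})+(-1)^{n+1}\Phi_{n+1}=0 .
\]

Finally, let $\Alt$ denote antisymmetrization with respect to simultaneous permutations of the vectors and the variables. It annihilates the coboundary of every $(n-1)$-cochain. Indeed, each middle term of such a coboundary is symmetric under a transposition. The last term is $(-1)^n$ times a cyclic permutation of the first, and this permutation has sign $(-1)^{n-1}$.

On the other hand, $(\Alt\Phi)(\mathbf v)=E_V^{(n)}(\tilde S(z)\mathbf v)$, where $\tilde S(z)$ is a polynomial of degree at most $k$. Its part of degree $k$ is
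\[
\sum_{\tau\in S_n}\sgn(\tau)\,(z_{\tau(1)}-z_{\tau(2)})^k\;a^{\tau^{-1}(1)}_{(0)}\otimes\cdots\otimes a^{\tau^{-1}(n)}_{(0)} .
\]
This is nonzero, because the nonzero operators $a^i_{(0)}$ have distinct weights and so are linearly independent. By Lemma \ref{many}, we can realize infinitely many values of $k$. The corresponding polynomials $\tilde S$ have distinct degrees. By nondegeneracy, the maps $\Alt\Phi$ are linearly independent, and hence so are the cohomology classes of the cocycles $\Phi$.
\end{proof}

\begin{rema}
Theorem \ref{higher} applies to the simple affine algebras at positive integral level, the nontrivial minimal models, the lattice algebras and the moonshine module. Thus Conjectures 3.1 and 3.2 of \cite{H3} fail in every degree $n\ge2$, already for coefficients in $V$.
\end{rema}

\end{document}
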